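\documentclass[11pt,fleqn]{article}
\usepackage[margin=24mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
{\theoremstyle{definition}
\newtheorem{example}{Example}
}
\newcommand{\p}{\partial}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\ad}{\mathop{\rm ad}\nolimits}
\newcommand{\aut}{\mathop{\rm aut}\nolimits}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fv}{\mathfrak v}
\newcommand{\R}{\mathbb R}

\begin{document}

\begin{center}{\LARGE\bf
Group classification via mapping to a geometric class:\\
multidimensional semilinear reaction--diffusion\\[0.5ex]
equations with variable coefficients}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
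\end{center}

\begin{quote}\small
Lie symmetries of the parabolic equations
$u_t=a^{ij}(t,x)u_{ij}+b^i(t,x)u_i+S(t,x,u)$ in $n$ space variables are classified,
locally and up to arbitrary point transformations, for all nonlinear sources except those
reducible to $u(\lambda\ln|u|+H)$. For every $n$, all cases other than the constant coefficient
equations with exponential and power sources are described by triples of Lie algebras,
and we give a criterion for a triple to occur. For $n\le3$ we list all maximal Lie invariance
algebras explicitly, together with the corresponding equations.
\end{quote}

\section{Introduction}

A mathematical model often contains functions that the underlying physics leaves undetermined.
The {\it group classification problem} asks which Lie symmetry algebras arise when these functions
vary, and for which equations. It is usually solved either by integrating the determining
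equations~\cite{Ovs} or by studying subalgebras of the equivalence algebra~\cite{ZhL,BLZh,PKE}.
Both tasks can become much easier after the class has been mapped to a suitable other
class~\cite{VPS09,OP}.

With this technique Vaneeva~\cite{V} classified the equations
\begin{equation}\label{old}
f(x)u_t=(g(x)u_x)_x+h(x)e^{mu},\qquad fghm\ne0.
\end{equation}
The point equivalences between her cases were found in~\cite{VPS10}, and related classes with other
nonlinearities were treated in~\cite{VPS09,VPS12,VZh}. For one space variable there are also the
general classifications~\cite{ZhL,BLZh}. The classifications of nonlinear reaction--diffusion
equations in several space variables that we know of restrict the coefficients considerably.
The coefficients depend only on~$u$ in~\cite{DKS,CSP} and only on~$t$ in~\cite{CK}.
The work closest to ours is that of Paliathanasis and Tsamparlis~\cite{PT} on the heat equation
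with a source $q(t,x,u)$ on a fixed Riemannian manifold. They express its symmetries through
homothetic vector fields of the metric, subject to a constraint equation involving~$q$.

We consider the class
\begin{equation}\label{main}
u_t=a^{ij}(t,x)u_{ij}+b^i(t,x)u_i+S(t,x,u),\qquad S_{uu}\ne0,
\end{equation}
where $x=(x_1,\dots,x_n)$ and the symmetric matrix $(a^{ij})$ is positive or negative definite.
Here $u_i=\p_iu=\p u/\p x_i$, and repeated indices are summed. In comparison with~\eqref{old},
the dimension and the source are arbitrary, diffusion is anisotropic, convection is present and all
coefficients depend on time and space.

One family is left aside. An equation is {\it logarithmic} if, on some open set, a shift of~$u$ by a
function of $(t,x)$ brings its source to the form
\begin{equation}\label{log}
S=u\bigl(\lambda(t,x)\ln|u|+H(t,x)\bigr).
\end{equation}
Like linear equations, these may have Galilei-type symmetries and symmetries acting on $u$
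alone~\cite{DKS,CK}, so the description given below does not hold for them.

The main results are Theorem~\ref{general}, which classifies the non-logarithmic
equations~\eqref{main} in terms of Lie algebras for every~$n$, and Theorem~\ref{explicit},
which gives the full list for $n\le3$. They rest on a mapping that turns Lie symmetries into
Killing fields of a Riemannian metric on space-time. Two ideas come from geometry: rescaling by a
relative invariant, which is used to turn conformal symmetries into isometries~\cite{DC}, and
sorting isometry algebras by their isotropy~\cite{Bianchi,Ellis}.

All objects are real and smooth, and all statements are local. The maximal Lie invariance algebra
$A^{\max}$ consists of the germs of Lie symmetry vector fields at a point of the space of $(t,x,u)$.
A statement holds at a {\it generic} point if it holds on an open dense subset of the domain of the
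equation. The hypersurfaces $t=\mathrm{const}$ are called {\it slices}.

\section{Equivalence transformations and mapping of class (2) to a geometric one}

We write \eqref{main} as $\mathcal Pu=S$, where $\mathcal P=\p_t-a^{ij}\p_i\p_j-b^i\p_i$.
The first theorem says that the class is normalized in the sense of~\cite{PKE}. The form of the
$t$- and $x$-components is known for more general parabolic equations~\cite{Prokh}.
We give a proof for completeness.

\begin{theorem}\label{equiv}
The equivalence group $G^\sim$ of class~\eqref{main} consists of the transformations
\begin{gather}\label{tr}
\tilde t=T(t),\quad \tilde x=X(t,x),\quad \tilde u=U(t,x)u+V(t,x),\\ \label{trPS}
\tilde{\mathcal P}=\frac1{T_t}\Bigl(\mathcal P+2a^{ij}\frac{U_i}U\p_j\Bigr),\quad
\tilde S=\frac U{T_t}S+u\,\tilde{\mathcal P}U+\tilde{\mathcal P}V,
\end{gather}
where $T_tU\det(X^k_i)\ne0$ and $\tilde{\mathcal P}$ is written in the old coordinates.
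Every point transformation between two equations of the class has this form.
\end{theorem}

\begin{proof}
Let $\tilde t=T$, $\tilde x=X$, $\tilde u=W$, with functions of $(t,x,u)$, connect two equations.
Put $x_0=t$ and $X^0=T$, let Greek indices run from $0$ to $n$, and let $D_\alpha$ be the total
derivatives. The chain rule gives
\[
\tilde u_\mu D_\alpha X^\mu=D_\alpha W,\qquad
\tilde u_{\mu\nu}D_\alpha X^\mu D_\beta X^\nu=\ell\,u_{\alpha\beta}+\cdots,\qquad
\ell=W_u-\tilde u_\mu X^\mu_u\ne0,
\]
where the dots denote terms of order at most one. The target equation does not contain
$\tilde u_{00}$, so $a^{ij}D_iT\,D_jT=0$. By definiteness $D_iT=0$, that is, $T=T(t)$.

Now $\tilde u_k$ and $\tilde u_{kl}$ do not involve $u_t$, while $u_t$ enters $T_t\tilde u_0$ with
the coefficient~$\ell$. Comparing the two equations, we get
$T_t\tilde a^{kl}=a^{ij}D_iX^kD_jX^l$. For $k=l$ the terms quadratic in the~$u_i$ give $X^k_u=0$.
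Hence $T_t\tilde{\mathcal P}=\mathcal P+c^j(t,x)\p_j$ for some $c^j$, and
\[
T_t\tilde{\mathcal P}\tilde u=W_u\mathcal Pu-W_{uu}a^{ij}u_iu_j+(W_uc^j-2a^{ij}W_{ui})u_j
+(\mbox{a function of }t,x,u).
\]
Splitting with respect to the $u_i$ gives \eqref{tr} and \eqref{trPS}.
The same computation shows that \eqref{tr} maps every equation of the class into the class.
\end{proof}

We now describe the target of the mapping. Let $\Gamma$ be a Riemannian metric on a domain of the
variables $(t,x)$, let $E$ be a unit vector field normal to the slices, and let $\Delta$ be the
Laplace--Beltrami operator of the slices. After division by $Et$, the equation
\begin{equation}\label{geom}
Ew=\Delta w+R(t,x,w),\qquad R_{ww}\ne0,
\end{equation}
belongs to class~\eqref{main}. Denote by $\aut(\Gamma,R)$ the algebra of those Killing fields
of~$\Gamma$ that have the form $\tau(t)\p_t+\xi^i(t,x)\p_i$ and annihilate~$R$.
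Clearly $\aut(\Gamma,R)\subset A^{\max}$.

\begin{theorem}\label{mapping}
Near a generic point, a non-logarithmic equation~\eqref{main} is $G^\sim$-equivalent either to an
equation~\eqref{geom} with $A^{\max}=\aut(\Gamma,R)$, or to one of the equations
\begin{equation}\label{flat}
u_t=u_{ii}+\varepsilon e^u,\qquad u_t=u_{ii}+\varepsilon u^p\quad(u>0),
\end{equation}
where $\varepsilon=\pm1$ and $p\ne0,1$ is a constant. For equations~\eqref{flat},
\begin{equation}\label{flatalg}
A^{\max}=\langle\p_t,\ \p_i,\ x_i\p_j-x_j\p_i,\ 2t\p_t+x_i\p_i+\eta\p_u\rangle
\end{equation}
with $\eta=-2$ and $\eta=2u/(1-p)$, respectively.
If $R=e^w+w+R_0(t,x)$, then $A^{\max}=\aut(\Gamma,R)$ for every~$\Gamma$ and at every point.
\end{theorem}

\begin{proof}
Reversing time if necessary, we take $(a^{ij})$ positive definite. Its inverse is a metric $\gamma$
on each slice. In this proof a {\it symmetry} is a small-time flow of a field from $A^{\max}$.
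It has the form~\eqref{tr} with $T_t>0$ and $U>0$, and a tilde denotes the value at the image point.
A function $\rho(t,x)$ has {\it weight} $k$ if $\tilde\rho=T_t^{-k}\rho$ for all symmetries.
We look for a positive function $\rho$ of weight~$1$ and for a function $w$, affine in $u$ with
$w_u\ne0$, that is preserved by all symmetries. Any nonvanishing function of nonzero weight gives
such a $\rho$ as a power of its absolute value.

Suppose that $\rho$ and $w$ are found, and take $w$ as the dependent variable. Then $U=1$ and $V=0$,
so by~\eqref{trPS} the symmetries preserve $\rho^{-1}\mathcal P$ and $R=\rho^{-1}S$.
Let $\Delta$ be the Laplace--Beltrami operator of $\rho\gamma$. Then $E=\rho^{-1}\mathcal P+\Delta$ is
a vector field transversal to the slices. Let $\Gamma$ be the metric that induces $\rho\gamma$ on the
slices and has $E$ as their unit normal. The equation takes the form~\eqref{geom}, and all
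symmetries preserve~$\Gamma$, as required.

To find $\rho$ and $w$, put $\psi=S_{uuu}/S_{uu}$ and, where $\psi\ne0$, $I=(1/\psi)_u$.
By~\eqref{trPS},
\begin{equation}\label{rel}
\tilde S_{\tilde u\tilde u}=\frac{S_{uu}}{T_tU},\qquad \tilde\psi=\frac\psi U,\qquad \tilde I=I.
\end{equation}
We also need the vector field $Z=\mathcal P+\Delta_\gamma=\p_t+Z^i\p_i$, where $\Delta_\gamma$ is the
Laplace--Beltrami operator of~$\gamma$, and the Lie derivative
$\dot\gamma=\p_t\gamma+L_{Z^i\p_i}\gamma$. Put $\omega=T_{tt}/T_t$. If $U=U(t)$, then
$\tilde{\mathcal P}=\mathcal P/T_t$, and therefore
\begin{equation}\label{geo}
\tilde\gamma=T_t\gamma,\qquad \tilde Z=Z/T_t,\qquad \dot{\tilde\gamma}=\dot\gamma+\omega\gamma.
\end{equation}
Near a generic point, each of the finitely many functions tested below vanishes either identically
or nowhere.

\smallskip\noindent{\it 1. General source: $\psi I_u\ne0$.}
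The level set of $I$ through the point is an invariant graph $u=u^*(t,x)$.
By~\eqref{rel} we can take $w=\psi(t,x,u^*)(u-u^*)$ and $\rho=|S_{uu}/\psi|$ evaluated at $u=u^*$.

\smallskip\noindent{\it 2. Exponential source: $\psi\ne0$, $I\equiv0$.}
Here $S_{uu}=h(t,x)e^{m(t,x)u}$ with $m\ne0$, and an affine change of $u$ gives
$S=\varepsilon e^u+K(t,x)u+H(t,x)$. By~\eqref{rel}, symmetries have $U=1$ and $V=-\ln T_t$.
It suffices to find $\rho$, since then $w=u-\ln\rho$. By~\eqref{trPS}, $K$ has weight~$1$.
There remains the case $K\equiv0$, in which
\begin{equation}\label{H}
\tilde H=(H-\omega)/T_t.
\end{equation}

\smallskip\noindent{\it 3. Power source: $\psi I\ne0$, $I_u\equiv0$.}
After a shift and possibly a sign change of $u$, we have $1/\psi=Iu$ and $u>0$. Thus
$S_{uu}=h(t,x)u^{p-2}$, where the function $p=2+1/I$ is invariant, and symmetries have $V=0$.

If $p\equiv1$, then $S=hu\ln u+Hu+K$, and $K\ne0$ because the equation is not logarithmic.
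Since $\tilde h=h/T_t$ and $\tilde K=UK/T_t$, we can take $\rho=|h|$ and $w=hu/K$.

If $p\ne1$, a rescaling of $u$ makes $|h|$ equal to any given positive constant. Then
$U=T_t^{1/(1-p)}$, and it suffices to find $\rho$, since then $w=\rho^{1/(1-p)}u$.
If $p$ is not constant, one of the functions $a^{ij}p_ip_j$ and (when $p=p(t)$) $p_t$ is nonzero and
has weight~$1$. If $p\equiv0$, then $S=\varepsilon\ln u+Hu+K$ and $\tilde K=K-\varepsilon\ln T_t$,
so we take $\rho=e^{\varepsilon K}$. For the other constant values of~$p$ we write
\begin{equation}\label{power}
S=\varepsilon u^p+\frac H{p-1}u+K.
\end{equation}
Then $K$ has weight $p/(p-1)\ne0$ and $H$ satisfies~\eqref{H}. Again the case $K\equiv0$ remains.

\smallskip\noindent{\it 4. Quadratic source: $\psi\equiv0$.}
An affine change of $u$ gives $S_u=2u$. Symmetries have $U=1/T_t$, and differentiating $\tilde S$
in~\eqref{trPS} with respect to $u$ gives $\tilde u=(u-\omega/2)/T_t$. By~\eqref{geo}, the function
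$\Theta=\frac1n\tr(\gamma^{-1}\dot\gamma)$ satisfies $\tilde\Theta=(\Theta+\omega)/T_t$.
We take $|u+\Theta/2|$, which is generically nonzero, as the new dependent variable.
Then $S$ has the form~\eqref{power} with $p=2$, and symmetries have $U=1/T_t$ and $V=0$.
This is the situation at the end of case~3.

\smallskip\noindent{\it 5. The remaining equations.}
Now $K\equiv0$ and $U=U(t)$, and \eqref{geo} and \eqref{H} hold. Hence the squared $\gamma$-norms of
\begin{equation}\label{obstr}
H_i\,dx_i,\qquad \dot\gamma+H\gamma,\qquad \mbox{the curvature tensor of }\gamma
\end{equation}
have weights $3$, $2$ and $2$. If one of them is nonzero, it gives~$\rho$.

Suppose that all three vanish, so that $H=H(t)$. Apply~\eqref{tr}, where $T_{tt}=HT_t$, $T_t>0$,
the $X^k$ are independent first integrals of~$Z$, and $U$, $V$ are expressed through $T_t$ as above.
Formulas \eqref{geo} and \eqref{H} hold for this transformation as well. In the new variables
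$H=K=0$, $Z=\p_t$, and $\gamma$ is flat and independent of~$t$. In Cartesian coordinates we
obtain~\eqref{flat}. For symmetries of~\eqref{flat} the same formulas say that $T_{tt}=0$, $X_t=0$ and
$X$ is a similarity with ratio $\sqrt{T_t}$. This gives~\eqref{flatalg}.

\smallskip
Finally, let $R=e^w+w+R_0$. We may assume that $Et=1/\rho>0$. The substitution $u=w+\ln\rho$ leads to
case~2 with $K=\rho$. So $\rho$ has weight~$1$ and $w$ is invariant, which proves the last assertion.
\end{proof}

\section{Lie symmetries}

\subsection{Any number of space variables}

An {\it $n$-triple} consists of finite-dimensional real Lie algebras $\fg\supset\fp\supset\fh$ such that
\[
\dim\fg/\fp\le1,\qquad \dim\fp/\fh\le n,
\]
and the adjoint action of $\fh$ on $\fg/\fh$ is faithful and preserves a positive definite scalar product.

An $n$-triple defines an algebra of vector fields on space-time. Let $M$ be the local homogeneous
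space of $(\fg,\fh)$, let $r=n+1-\dim M$, and let $\fg$ act on the first factor of $M\times\R^r$.
Denote the coordinates on $\R^r$ by $y_1,\dots,y_r$. If $\fp=\fg$, then $r\ge1$ and we put $t=y_1$.
Otherwise $t$ is the pullback to $M$ of a coordinate on the one-dimensional homogeneous space of
$(\fg,\fp)$. We call this the {\it model} of the triple.

The pair $(\fg,\fh)$ is called {\it closed} if every germ of a vector field on $M$ that is Killing
for all $\fg$-invariant Riemannian metrics belongs to~$\fg$.

\begin{theorem}\label{general}
{\rm(i)} Near a generic point, a non-logarithmic equation~\eqref{main} is $G^\sim$-equivalent either
to an equation~\eqref{flat}, or to an equation~\eqref{geom} on the model of an $n$-triple, where
$\Gamma$ is $\fg$-invariant, $R=R(y,w)$ and $A^{\max}=\fg$. Point-equivalent equations have isomorphic
triples.

{\rm(ii)} An $n$-triple with $r\ge1$ occurs in {\rm(i)} if and only if $(\fg,\fh)$ is closed.
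An $n$-triple with $r=0$ occurs if and only if $M$ has an invariant metric whose Killing fields
of the form $\tau(t)\p_t+\xi^i\p_i$ all belong to~$\fg$.

{\rm(iii)} Every triple that occurs does so for an equation with $S=h(t,x)e^{m(t,x)u}$.
\end{theorem}

\begin{proof}
(i) By Theorem~\ref{mapping} we may assume that $\fg:=A^{\max}=\aut(\Gamma,R)$.
A Killing field on a connected domain is determined by its $1$-jet at any point. Hence $\dim A^{\max}$
is a bounded lower semicontinuous function of the point, and so it is constant near a generic point.
There a single algebra serves for all nearby points. For the same reason the ranks of $\fg$ and of its
projection to the $t$-axis are constant near a generic point.

Let $o=(t_0,x_0)$ be the corresponding point of the space-time $N$. Let $\fh$ consist of the fields
from $\fg$ that vanish at~$o$, and $\fp$ of those with $\tau(t_0)=0$. By Theorem~\ref{equiv} this
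triple is an invariant of point equivalence. Let $O\cong\fg/\fh$ be the tangent space to the orbit
of~$o$. Since the rank is constant, $\fg$ has $r=n+1-\dim O$ independent invariants, and so $\fh$
acts trivially on $T_oN/O$.

Let $N'=N$ if $\fp=\fg$, and let $N'$ be the slice through $o$ otherwise. Let $W$ be the orthogonal
complement of $O\cap T_oN'$ in $T_oN'$. Then $T_oN=O\oplus W$ is an $\fh$-invariant decomposition,
so $\fh$ acts trivially on $W$ and therefore faithfully on~$O$. Thus we have an $n$-triple.

The fields from $\fh$ are Killing fields of $N'$, so they vanish on the image $\Sigma$ of $W$ under the
exponential map of~$N'$. Consequently the map $M\times\Sigma\to N$, $(g\cdot o,y)\mapsto g\cdot y$,
where $g$ belongs to the local group of~$\fg$, is a well-defined equivariant local diffeomorphism.
If $\fp=\fg$, then $t$ is an invariant, which we take as $y_1$. Otherwise $t(g\cdot y)=t(g\cdot o)$,
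because $\Sigma$ lies in one slice. In both cases slices correspond to slices, so the diffeomorphism
has the form~\eqref{tr}.

(ii) Let $r\ge1$. Suppose that a field $Y$ on $M$ is Killing for all invariant metrics. Then it
preserves their differences, that is, all invariant quadratic forms. It also preserves each invariant
$1$-form $\alpha$, since it preserves~$\alpha^2$. An invariant metric on $M\times\R^r$ is a
combination of invariant quadratic forms on $M$ and of the products $\alpha\,dy_a$ and $dy_a\,dy_b$,
with coefficients depending on~$y$. The slices are the integral manifolds of $dy_1$ or of an invariant
$1$-form on~$M$. Hence $Y\in\aut(\Gamma,R)$, which shows that closedness is necessary.

Conversely, let $q_0,\dots,q_l$ span the invariant quadratic forms on $M$, with $q_0$ positive
definite. Near $y=(0,1,\dots,1)$ put
\[
\Gamma=\sum_{k=0}^ly_1^{\,k}q_k+\sum_{a=1}^r\frac{dy_a^{\,2}}{y_{a+1}},\qquad y_{r+1}:=1,\qquad
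R=e^w+w+y_1.
\]
By Theorem~\ref{mapping}, any $Y\in A^{\max}$ is a Killing field with $Yy_1=0$.
Since $y_{a+1}=|dy_a|^2$, induction gives $Yy_a=0$ for all~$a$. So $Y$ commutes with the gradients
$y_{a+1}\p_{y_a}$ of the~$y_a$, and hence it is a vector field on $M$ that does not depend on~$y$.
It preserves every~$q_k$. If the pair is closed, then $Y\in\fg$.

For $r=0$ necessity is clear, since $R=R(w)$. For sufficiency take $R=e^w+w$ and apply
Theorem~\ref{mapping}.

(iii) The equations just constructed are analytic and have $R=e^w+w+R_0$. The Cauchy--Kovalevskaya
theorem gives local solutions $m\ne0$ and $w_0$ of $(E-\Delta-1)m=0$ and $(E-\Delta-1)w_0=R_0$.
The substitution $w=mu+w_0$ gives a source of the stated form.
\end{proof}

\begin{lemma}\label{closed}
The pair $(\fg,\fh)$ is closed if $\fh=0$, or if $\fh$ acts as the whole of ${\rm so}(k)$ on a
$k$-dimensional subspace of $\fg/\fh$ and trivially on its orthogonal complement.
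\end{lemma}

\begin{proof}
Let $Y$ be Killing for all invariant metrics. After subtracting an element of~$\fg$, we have $Y(o)=0$.
The linearization of $Y$ at $o$ is skew-symmetric and annihilates all $\fh$-invariant covectors.
So it coincides with the linearization of an element of~$\fh$, and $Y$ equals this element.
\end{proof}

\begin{corollary}\label{cor}
Every real Lie algebra of dimension at most $n$ is isomorphic to $A^{\max}$ for some
equation~\eqref{main} with $S=h(t,x)e^{m(t,x)u}$. The algebra of an $n$-triple has dimension at most
$\frac12n(n+1)+1$, one less than the algebra~\eqref{flatalg}.
\end{corollary}

\begin{proof}
For the first claim take $\fp=\fg$ and $\fh=0$. For the second, $\dim\fg/\fh\le n+1$ and
$\fh\subset{\rm so}(\fp/\fh)$.
\end{proof}

\subsection{At most three space variables}

In Tables~1 and~2 each algebra involves $j$ space variables $x=(x_1,\dots,x_j)$ and possibly one more
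space variable~$z$. The indices $i$ and $l$ run from $1$ to~$j$, and $j=2$ unless stated otherwise.
For a constant $j\times j$ matrix $A$ we write $A\p_i=A_{li}\p_l$, and similarly $AY_i$. We put
\begin{gather*}
X_A=A_{li}x_i\p_l,\quad D=x_i\p_i,\quad J_{il}=x_i\p_l-x_l\p_i,\quad J=J_{12},\quad
\sigma=1+\kappa|x|^2,\\
P_i=(1-\kappa|x|^2)\p_i+2\kappa x_iD+\nu x_i^\perp\p_z,\quad
Y_i=\sigma\p_i-\nu x_i^\perp\p_z,\quad x^\perp=(x_2,-x_1),\\
\Lambda_0=Y_iY_i-2(j-1)\kappa x_iY_i.
\end{gather*}
Here $\kappa\in\{0,\pm1\}$, and $\nu=0$ unless stated otherwise.

A row with an operator in square brackets represents two cases, the {\it full} one and the one with
this operator omitted. In the latter case we set $A=0$ and $\alpha=\beta=0$. The invariants $y$ are the
space variables that the algebra does not involve, together with $t$ if the bracketed operator is
omitted. The equations corresponding to a case are
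\begin{equation}\label{normal}
E_0w=c^0(y)\Lambda w+c^{ab}(y)E_aE_bw+c^a(y)E_aw+R(y,w).
\end{equation}
Here $E_a$ runs through the listed fields and the derivatives with respect to the remaining space
variables, and $\Lambda=0$ in Table~1. The coefficients are arbitrary, provided that the second-order
part is definite and $R_{ww}\ne0$.

\begin{center}\small\renewcommand{\arraystretch}{1.45}\setlength{\tabcolsep}{4pt}
\textbf{Table 1.} The group classification of class~\eqref{main} for $n\le3$: trivial isotropy\\[1ex]
\begin{tabular}{|c|l|l|l|}
\hline
N&Basis of $A^{\max}$&$E_0$&$E_a$\\
\hline
1&$\p_i,\ [\p_t+X_A]$&$\p_t$&$e^{tA}\p_i$\\
\hline
2&$\p_i,\ \p_z+X_B,\ [\p_t+X_A]$&$\p_t$&$\p_z,\ e^{tA+zB}\p_i$\\
\hline
3&$\p_1,\ \p_2,\ \p_z+x_1\p_1,\ \p_t+z\p_2$&$\p_t$&$\p_z+t\p_2,\ e^z\p_1,\ \p_2$\\
\hline
4&$P_i,\ \p_z,\ [\p_t+X_A+(\tr A)z\p_z]$&$\p_t$&$e^{t\tr A}\p_z,\ e^{tA}Y_i$\\
\hline
5&$P_i,\ J+\p_z,\ [\p_t]$&$\p_t$&$\p_z,\ \cos z\,Y_1+\sin z\,Y_2,$\\[-1ex]
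&&&$\cos z\,Y_2-\sin z\,Y_1$\\
\hline
6&$\p_i,\ \p_t,\ t\p_t+\p_z+X_B+ts_i\p_i$&$e^z\p_t+\varphi_i(z)\p_i$&$\p_z,\ e^{zB}\p_i$\\
\hline
7&$\p_1,\ \p_2+t\p_1,\ \p_t,$&$e^z(\p_t+x_2\p_1+\delta z\p_2)$&$\p_z,\ e^{(\mu+1)z}\p_1,\ e^{\mu z}\p_2$\\[-1ex]
&$t\p_t+\p_z+x_1\p_1+\mu D+\delta(t\p_2+\frac12t^2\p_1)$&&\\
\hline
8&$\p_1,\ \p_2+x_1\p_1,\ \p_t,\ t\p_t+\p_z$&$e^z\p_t$&$\p_z,\ e^{x_2}\p_1,\ \p_2$\\
\hline
9&$\p_t,\ t\p_t+\p_z,\ t^2\p_t+2t\p_z+e^z\p_1,$&$e^z\p_t+2x_1\p_z+x_1^2\p_1$&$\p_1,\ \p_z+x_1\p_1,$\\[-1ex]
&and $\p_2$ if $j=2$&&and $\p_2$ if $j=2$\\
\hline
\end{tabular}\\[1ex]
\parbox{155mm}{In Case 1, $0\le j\le3$. In Case 2, $j\in\{1,2\}$, $B$ is not nilpotent and $AB=BA$.
In Case~4, $\kappa=0$ and $\nu=1$. In Case~5, $\kappa=\pm1$ and $\nu=2\kappa$.
In Case~6, $0\le j\le2$, $s\in\R^j$, $\varphi'=B\varphi+e^zs$ and $\varphi(0)=0$.
In Case~7, $\mu\in\R$, $\delta\in\{0,1\}$ and $\delta(\mu-1)=0$. In Case~9, $j\in\{1,2\}$.}
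\end{center}

\begin{center}\small\renewcommand{\arraystretch}{1.45}
\textbf{Table 2.} The group classification of class~\eqref{main} for $n\le3$: nontrivial isotropy\\[1ex]
\begin{tabular}{|c|l|l|l|l|}
\hline
N&Basis of $A^{\max}$&$E_0$&$E_a$&$\Lambda$\\
\hline
10&$P_i,\ J_{il},\ [\p_t+\alpha D]$&$\p_t$&none&$e^{2\alpha t}\Lambda_0$\\
\hline
11&$P_i,\ J,\ \p_z,\ [\p_t+\alpha D+\beta z\p_z]$&$\p_t$&$e^{\beta t}\p_z$&$e^{2\alpha t}\Lambda_0$\\
\hline
12&$\p_i,\ J,\ \p_z+D,\ [\p_t]$&$\p_t$&$\p_z$&$e^{2z}\p_i\p_i$\\
\hline
13&$P_i,\ J,\ \p_t,\ t\p_t+\p_z+\alpha D$&$e^z\p_t$&$\p_z$&$e^{2\alpha z}\Lambda_0$\\
\hline
\end{tabular}\\[1ex]
\parbox{155mm}{Here $\alpha$ and $\beta$ are constants with $\alpha\kappa=0$.
In Case~10, $j\in\{2,3\}$ and $\alpha\in\{0,1\}$.
In Case~11, $\nu\in\{0,1\}$ and $\nu(\beta-2\alpha)=0$.}
\end{center}

\begin{theorem}\label{explicit}
Let $n\le3$. Up to $G^\sim$-equivalence, the maximal Lie invariance algebras of non-logarithmic
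equations~\eqref{main} at generic points are exactly the algebras~\eqref{flatalg} and those algebras
of Tables~1 and~2 that involve at most $n$ space variables, except for the following ones,
which are never maximal:
\begin{itemize}\itemsep=0pt
\item[\rm(a)] full Case~1 with $j=n\ge2$ and a scalar matrix $A$;
\item[\rm(b)] Case~6 with $j=2$, $B=\mathbf1$ and $s=0$;
\item[\rm(c)] full Case~11 with $\kappa=\nu=0$ and $\alpha=\beta$.
\end{itemize}
The corresponding equations are equivalent to \eqref{flat} and \eqref{normal}, respectively.
\end{theorem}

\begin{proof}
By Theorem~\ref{general} we have to list the $n$-triples, write down the invariant equations and decide
which triples occur. Since $\fh\subset{\rm so}(\fp/\fh)$, the algebra $\fh$ is $0$, ${\rm so}(2)$ or
${\rm so}(3)$. If $\fp\ne\fg$, then $e$ denotes an element of $\fg\setminus\fp$.

\smallskip\noindent{\it 1. Triples with $\fh=0$.}
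Let $\fk\subset\fp$ be the kernel of the projection of $\fg$ to the $t$-axis. By Lie's classification
of finite-dimensional transitive algebras on the line~\cite{Olver}, $\fg/\fk$ is equivalent to $0$,
$\langle\p_t\rangle$, $\langle\p_t,t\p_t\rangle$ or $\langle\p_t,t\p_t,t^2\p_t\rangle$.
The subalgebra $\fp/\fk$ is the stabilizer of $t=0$. Put $d=\dim\fg/\fk$.

Let $d\le1$. Then $\fp$ is an ideal of dimension at most three, and $\fg$ is either $\fp$ or its
extension by a derivation, which matters only modulo inner derivations. By Bianchi's
classification~\cite{Bianchi}, $\fp$ is abelian, Heisenberg, simple, or of the form
$\langle f\rangle\ltimes\R^j$, where $f$ acts by a non-nilpotent matrix~$B$.
An abelian $\fp$ gives Case~1. A derivation of the Heisenberg algebra is determined modulo inner ones
by its action $A$ on the quotient by the centre, which gives Case~4. All derivations of a simple
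algebra are inner, which gives Case~5.

In the last possibility the derivation maps $\fp$ into its nilradical $\R^j$, as does every derivation of
a solvable algebra. It acts on $\R^j$ by a matrix $A$ commuting with~$B$, and sends $f$ to a vector $s$
that is defined modulo the image of~$B$. If $s$ can be made zero, we have Case~2. Otherwise $B$ is
singular, and we may take $B={\rm diag}(1,0)$, $A={\rm diag}(0,a)$ and $s=(0,1)$. If $a\ne0$,
replacing $f$ by $f-s/a$ removes~$s$. If $a=0$, we have Case~3.

Let $d=2$, so that $\dim\fk\le2$. A non-abelian $\fk$ has trivial centre and only inner derivations,
so it is a direct summand. This is Case~8. For $\fk=\R^j$ choose $e$ and $f$ projecting to $\p_t$ and
$t\p_t$, and write
\[
[e,f]=e+s,\qquad [e,k]=Ak,\qquad [k,f]=Bk\qquad(s,k\in\fk).
\]
The Jacobi identity gives $BA-AB=A$, so $A$ is nilpotent. Replacing $e$ and $f$ by $e+k$ and $f+k'$
adds $(B-\mathbf1)k+Ak'$ to~$s$. For $A=0$ we get Case~6. For $A\ne0$ there is a basis with
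$Ak_2=k_1$, $Ak_1=0$ and $B={\rm diag}(\mu+1,\mu)$. Then $s$ can be removed if $\mu\ne1$ and reduced to
$\delta k_2$ if $\mu=1$. This is Case~7.

Let $d=3$. Then $\dim\fk\le1$, and Levi's theorem gives $\fg={\rm sl}(2,\R)\oplus\fk$, which is Case~9.

\smallskip\noindent{\it 2. Triples with $\fh={\rm so}(3)$.}
Here $\fp$ is a six-dimensional algebra of Killing fields on a three-dimensional slice. The slice
therefore has constant curvature, and $\fp=\langle P_i,J_{il}\rangle$. Since $[\fp,\fp]=\fp$, this
algebra acts trivially on $\fg/\fp$, so it is an ideal. For $\kappa\ne0$ it is semisimple and hence a
direct summand. For $\kappa=0$ choose $e$ commuting with~$\fh$. Then $e$ acts on the radical $\R^3$
of $\fp$ by a scalar. We obtain Case~10 with $j=3$.

\smallskip\noindent{\it 3. Triples with $\fh=\langle J\rangle$.}
We scale $J$ so that the nonzero eigenvalues of $\ad J$ are $\pm\sqrt{-1}$. Then $\fg=\fc\oplus\fv$,
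where the subalgebra $\fc$ is the generalized null space of $\ad J$, the plane $\fv\subset\fp$
corresponds to the nonzero eigenvalues, and $[\fc,\fv]\subset\fv$. For $c\in\fc$ we have
$[J,c]=\lambda J$, since $J$ acts semisimply on $\fg/\fh$. Taking the trace of
$\ad J\circ\ad[J,c]$ on $\fv$ gives $\lambda=0$. Thus $\fc$ acts on $\fv\cong\mathbb C$ by complex
scalars. Hence $\fc=\fh\oplus\fb$, where the subalgebra $\fb$ consists of the elements $b$ acting by
real scalars $\chi(b)$.

The subalgebra $\fb_0=\fb\cap\fp$ has dimension at most one, and codimension at most one in~$\fb$.
The bracket of two elements of $\fv$ commutes with~$J$. So $\fv$ has a basis $P_1$, $P_2=[P_1,J]$ with
$[P_1,P_2]=-4\kappa J+C$, where $\kappa\in\{0,\pm1\}$ and $C\in\fb_0$. The Jacobi identity gives
\begin{equation}\label{jac}
\chi([\fb,\fb])=0,\qquad \kappa\chi=0,\qquad [b,C]=2\chi(b)C\quad(b\in\fb).
\end{equation}
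If $\fb_0=0$, we have Case~10 with $j=2$. Let $\fb_0=\langle f\rangle$. There are three possibilities.
\begin{itemize}\itemsep=0pt
\item If $\fb_0$ is not an ideal of $\fb$, we can arrange that $[e,f]=e$. Then \eqref{jac} gives
$\chi(e)=0$ and $C=0$, which is Case~13.
\item If $\fb_0$ is an ideal and $\chi(f)\ne0$, then $\fb$ is abelian, $\kappa=0$ and $C=0$.
Choosing $e\in\ker\chi$ gives Case~12.
\item If $\fb_0$ is an ideal and $\chi(f)=0$, put $C=-2\nu f$ with $\nu\in\{0,1\}$, $\chi(e)=-\alpha$
and $[e,f]=-\beta f$. Then \eqref{jac} gives the conditions of Case~11.
\end{itemize}

\noindent{\it 4. Invariant equations.}
The listed bases have the commutation relations just found, and their subalgebras $\fp$ and $\fh$ at the
origin are the required ones. So they realize the models. Direct differentiation shows that $E_0$,
$E_a$ and $\Lambda$ commute with these bases. For $j=2$ the formulas needed for the rows containing
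$P_i$ are
\begin{gather*}
[P_1,P_2]=-4\kappa J-2\nu\p_z,\quad [P_1,J]=P_2,\quad [Y_1,J]=Y_2,\quad [J,Y_2]=Y_1,\\
[P_1,Y_1]=-2\kappa x_2Y_2,\quad [P_1,Y_2]=2\kappa x_2Y_1,\quad
[P_1,Y_iY_i]=2\kappa\sigma Y_1,\quad [P_1,x_iY_i]=\sigma Y_1.
\end{gather*}
For $\nu=0$ and any $j$, the operator $\Lambda_0$ is the Laplace--Beltrami operator of
$\sigma^{-2}|dx|^2$, and $P_i$, $J_{il}$ are the Killing fields of this metric.

At each point, $E_0$ and the $E_a$ span the vectors fixed by the isotropy algebra. The products of
the $E_a$ and the symbol of $\Lambda$ span the fixed symmetric $2$-tensors tangent to the slice.
Hence the invariant operator $E-\Delta$ differs from some $-c^0(y)\Lambda-c^{ab}(y)E_aE_b$ by an
invariant vector field. This field is a combination of $E_0$ and the $E_a$ with coefficients depending
on~$y$. Division by the coefficient of $E_0$ gives~\eqref{normal}.

\smallskip\noindent{\it 5. Maximality.}
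By Lemma~\ref{closed} all the triples with $r\ge1$ occur. Let $r=0$. For an invariant metric~$\Gamma$,
let $\fh'\subset{\rm so}(n)$ be the algebra of Killing fields $\tau(t)\p_t+\xi^i\p_i$ vanishing at~$o$.
By Theorem~\ref{general} the triple occurs if and only if $\fh'=\fh$ for some~$\Gamma$.
This is automatic if $\fh={\rm so}(n)$, and in particular if $n=1$. Put $\theta=\Gamma(E,\cdot)$.
The algebra $\fh'$ preserves the curvature of the slice, and also the restrictions of $L_E\Gamma$ and
$d\theta(E,\cdot)$ to the slice.

Let $\fh=0$ and $n\in\{2,3\}$. We identify $\fg$ with the left-invariant fields on the local group~$M$.
A metric is specified by a unit normal $e\in\fg\setminus\fp$ and a scalar product on~$\fp$. For
$v\in\fp$ let $A_ev$ be the projection of $[e,v]$ to $\fp$ along~$e$. In an orthonormal basis, the
restriction of $L_E\Gamma$ has the matrix $-(A_e+A_e^{\mathsf T})$.

Suppose that some $A_e$ is not scalar. Choose a basis of $\fp$ with $A_ev_1=v_2$, and declare
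$\lambda v_1$, $\lambda^{-1}v_2$ and (if $n=3$) $v_3$ orthonormal. As $\lambda\to\infty$, the
eigenvalues of $\lambda^{-2}(A_e+A_e^{\mathsf T})$ tend to $1$, $-1$ and (if $n=3$) $0$.
For large $\lambda$ they are distinct, and then $\fh'=0$.

Suppose that all $A_e$ are scalar. Then every plane in $\fg$ that is not contained in $\fp$ is a
subalgebra, and by continuity every plane is. So $\ad v$ acts on $\fg/\langle v\rangle$ by the scalar
$\phi(v)=\frac1n\tr\ad v$, and
\[
[v,v']=\phi(v)v'-\phi(v')v.
\]
These are the special algebras of Milnor~\cite{Milnor}. If $\phi|_\fp=0$, we have~(a).
Otherwise we have Case~6 with $j=n-1$, $B=\mathbf1$ and $s=0$, which is~(b) for $n=3$.
For $n=2$ the form $\theta$ is a constant multiple of $e^{-z}dt$, so $d\theta(E,\cdot)$ is nonzero on
the slice and $\fh'=0$. In (a) and (b) the space $\fp\cap\ker\phi$ has dimension at least two.
For any~$\Gamma$, its rotations, extended by the identity on the orthogonal complement, preserve $\phi$,
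$\fp$ and the scalar product. They are therefore isometric automorphisms of $\fg$ preserving~$\fp$,
and $\fh'\ne0$.

It remains to consider $\fh={\rm so}(2)$ and $n=3$. If $\fh'\ne\fh$, then $\fh'={\rm so}(3)$.
In that event $d\theta(E,\cdot)$ vanishes on the slice, $L_E\Gamma$ is proportional to $\Gamma$ on it, and
the slice has constant curvature. The first property fails in Case~13, where $\theta$ is a constant
multiple of $e^{-z}dt$. The second fails in Case~12 for $\Gamma=dt^2+(dz-dt)^2+e^{-2z}|dx|^2$.
In Case~11 take
\[
\Gamma=dt^2+e^{-2\alpha t}\sigma^{-2}|dx|^2+2e^{-2\beta t}\bigl(dz+\nu\sigma^{-1}x_i^\perp dx_i\bigr)^2.
\]
If $\alpha\ne\beta$, the second property fails. If $\alpha=\beta$ and $(\kappa,\nu)\ne(0,0)$, then
$\alpha=\beta=0$. The slices are then Bianchi--Cartan--Vranceanu spaces. Their sectional curvature is
$4\kappa-6\nu^2$ on the plane orthogonal to $\p_z$ and $2\nu^2$ on the planes containing~$\p_z$
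(see, e.g.,~\cite{Daniel}). These numbers differ, so the third property fails. Finally, the algebra~(c)
contains the transitive algebra~(a) with $j=3$, and so $\fh'={\rm so}(3)$ for every~$\Gamma$.
\end{proof}

The cases in steps 1--3 are separated by invariants of the triple, so different rows are inequivalent.
Within a row, only the changes of basis allowed in these steps identify parameter values:
\begin{itemize}\itemsep=0pt
\item in Cases 1 and 4, $A$ is defined up to similarity and a nonzero factor;
\item in Case 2, $A$ and $B$ are defined up to simultaneous similarity, nonzero factors and the
addition of a multiple of $B$ to~$A$;
\item in Case 6, $(B,s)$ is defined up to a change of basis of $\R^j$, with $s$ taken modulo the image
of $B-\mathbf1$;
\item in Case 11, $(\alpha,\beta)$ is defined up to a common nonzero factor.
\end{itemize}
As usual, an equation~\eqref{normal} with special coefficients may admit a larger algebra. Unless it is
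logarithmic, it is then covered by another case of the theorem.

\begin{example}
In~\cite{V} class~\eqref{old} is mapped to the class $v_t=v_{xx}+F(x)v_x+\varepsilon e^v+H(x)$.
Here $Z=\p_t-F\p_x$ and $\dot\gamma=-2F_x\gamma$. The tensors~\eqref{obstr} vanish exactly when
$H=2F_x=\mathrm{const}$, which gives cases 5 and~6 of \cite[Table~1]{V}. Cases 1 and~2 of that table
correspond to our Case~6 with $j=0$. Its cases 3 and~4 correspond to our full Case~1 with $j=1$ and
with $A=1$ and $A=0$, respectively. This agrees with the point equivalences found in~\cite{VPS10}.
\end{example}

\section{Exact solutions via Lie reduction}

Case~9 has no counterpart in class~\eqref{old}. It shows that in two space variables an autonomous
equation with an exponential source can admit projective transformations of time.
Write $x=x_1$, $E_1=\p_x$ and $E_2=\p_z+x\p_x$, and consider the equation
$E_0w=(E_1^2+E_2^2-E_1+E_2)w-e^w$, that is,
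\begin{equation}\label{ex}
e^zw_t=(1+x^2)w_{xx}+2xw_{xz}+w_{zz}-(x-1)^2w_x+(1-2x)w_z-e^w.
\end{equation}
For $n=2$ no other algebra of Theorem~\ref{explicit} has a three-dimensional projection to the $t$-axis.
Hence
\[
A^{\max}=\langle\p_t,\ t\p_t+\p_z,\ t^2\p_t+2t\p_z+e^z\p_x\rangle\cong{\rm sl}(2,\R).
\]
The two-dimensional subalgebra that fixes $t=t_0$ has the invariant $\zeta=x+e^z/(t_0-t)$, and
$E_0\zeta=\zeta^2$, $E_1\zeta=1$, $E_2\zeta=\zeta$. The ansatz $w=\Phi(\zeta)$ therefore
reduces~\eqref{ex} to
\[
\Psi'-\Psi=e^\Phi,\qquad \Psi=(1+\zeta^2)\Phi'.
\]
For $e^\Phi=2(1+\zeta^2)/(\zeta-1)^2$ we have $\Psi=-2(\zeta+1)/(\zeta-1)$, and the reduced equation is
satisfied. Thus \eqref{ex} has the exact solutions
\[
w=\ln\frac{2(1+\zeta^2)}{(\zeta-1)^2},\qquad \zeta=x+\frac{e^z}{t_0-t},
\]
where $t_0$ is an arbitrary constant. Transformations~\eqref{tr} carry them to solutions of all equations
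equivalent to~\eqref{ex}.

\section{Conclusion}

The mapping to class~\eqref{geom} replaces the determining equations for Lie symmetries by a problem on
Killing fields. This extends the classification of class~\eqref{old} to the non-logarithmic
equations~\eqref{main} in any dimension. For $n\le3$ the result is an explicit list in which every
algebra is attained. For $n\ge4$ it is stated in terms of triples, and by Corollary~\ref{cor} any explicit
list would have to include all real Lie algebras of dimension~$n$. The logarithmic family~\eqref{log},
degenerate diffusion matrices and non-generic points have not been treated here.

\end{document}
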